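\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ord}{ord}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fm}{{\mathfrak m}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

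\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Birational rigidity of twisted coordinate rings]
{Birational rigidity of twisted multi-homogeneous coordinate rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a twisted multi-homogeneous coordinate ring of a projective variety
$X$, and let $Q(B)$ be its division ring of fractions. We prove that every
subfield of $Q(B)$ whose transcendence degree exceeds an explicit threshold is
conjugate to a subfield of $k(X)$, and that the threshold is sharp. It follows
that if the defining automorphisms have large enough orbits, then every
isomorphism between two such division rings is graded up to an inner
automorphism. This gives their birational classification and their outer
automorphism groups, in every characteristic. For a single automorphism whose
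field of invariants has codimension at least two, we determine all embeddings
into skew function fields. We also prove a Burchnall--Chaundy theorem for
fractions of difference or differential operators over an arbitrary field.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field. In noncommutative geometry the role
of a function field is played by a division algebra, and birational geometry is
the study of maps between division algebras. Artin's program \cite{Ar,SV} asks
which division algebras occur, when two of them are isomorphic, and when one
embeds in another.

The first examples come from the twisted homogeneous coordinate rings
$B=B(X,\LL,\sigma)$ of \cite{AV}, where $X$ is a projective variety, $\sigma$
is an automorphism, and $\LL$ is a $\sigma$-ample invertible sheaf. The ring of
fractions $Q(B)$ is the skew function field $k(X)(t;\sigma)$. It is the function
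field of a noncommutative ruled variety over $X$. Chan \cite{Ch} allowed $s$
commuting automorphisms, and Keeler \cite{Ke1,Ke2} found the criterion for
ampleness in both settings. For these multi-homogeneous rings, $Q(B)$ is the
ring of fractions of a crossed product $k(X)*\ZZ^s$.

One would like to know whether $Q(B)$ remembers the subfield $k(X)$. The usual
approach is through valuations and completions \cite{AD,Ar,Zh}. It yields
invariants which distinguish many division algebras; see also \cite{BIR} for
obstructions to embeddings. It gives less information about the maps themselves,
because the conjugating elements that it produces are Laurent series. The
difficulty is real: on the skew field of the quantum plane, conjugation by a
Laurent series can be an automorphism which is not inner \cite{AC,Fr}.
Automorphisms for quantum polynomials in three or more variables are studied in
\cite{Art}. As for arbitrary subfields, Resco \cite{Re} showed how to bound
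their transcendence degree homologically, and Lichtman and Wehrfritz \cite{LW}
proved conjugacy theorems for finite dimensional semisimple subalgebras of
matrix rings over certain division algebras.

Here we prove a conjugacy theorem for transcendental subfields. Subfields are
commutative and contain the base field. Put
\[
\mu=\max_{0\ne H\subseteq \ZZ^s}\bigl(\rk H+\trdeg_k k(X)^H\bigr),
\]
where $H$ runs over the nonzero subgroups.

\begin{theorem}[see Theorem~\ref{th:main}, Proposition~\ref{prop:sharp}]
\label{th:intro-main}
Let $B$ be a twisted multi-homogeneous coordinate ring of a projective variety
$X$. Every subfield of $M_r(Q(B))$ of transcendence degree greater than $\mu$
is conjugate to a subfield of $M_r(k(X))$. The bound is sharp.
\end{theorem}

For instance, suppose $s=1$ and $\sigma$ has a dense orbit. Then $\mu=1$, so any
two commuting, algebraically independent elements of $Q(B)$ are simultaneously
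conjugate to rational functions on $X$.

We say that the action has \emph{large orbits} if $\mu<\dim X$. In that case
$k(X)$ is, up to conjugacy, the only maximal subfield of $Q(B)$ of its
transcendence degree, and the whole grading can be recovered.

\begin{theorem}[see Theorem~\ref{th:iso}, Corollary~\ref{cor:out}]
Let $B$ and $B'$ be twisted multi-homogeneous coordinate rings for actions with
large orbits. Up to an inner automorphism, every isomorphism $Q(B')\to Q(B)$
comes from a graded isomorphism $k(X')*\ZZ^{s'}\to k(X)*\ZZ^s$. In particular
$s=s'$, and the two groups of automorphisms are birationally conjugate.
\end{theorem}

With one automorphism, no hypothesis is needed on the target.

\begin{theorem}[see Theorem~\ref{th:embed}]
Suppose that $\trdeg_k k(X)^\sigma\le\dim X-2$, and let $\tau$ be any birational
automorphism of any variety $Y$. Up to an inner automorphism, every homomorphism
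$k(X)(t;\sigma)\to k(Y)(u;\tau)$ is given by $t\mapsto cu^m$, with
$c\in k(Y)^\times$ and $m\neq 0$, and by a dominant rational map
$f\colon Y\dashrightarrow X$ such that $f\tau^m=\sigma f$.
\end{theorem}

A commutative ruled variety may have many different rulings, so this rigidity is
a noncommutative effect. It begins when $\dim X=2$. Our results do not describe
the isomorphisms when $X$ is a curve, which is the case of noncommutative
surfaces, and for $X=\PP^1$ the corresponding statements are false.

The method also applies to differential operators. Centralizers of fractional
differential operators were studied by Goodearl \cite{Go}. The question of
algebraic dependence over an arbitrary differential field is recorded in
\cite[\S5]{TS}, and dependence was proved in \cite{CHIY} over the complex
numbers when one operator is monic of nonzero order. Theorem~\ref{th:BC} treats
all coefficient fields and all orders.

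We borrow from von Neumann algebras the plan of conjugating one subalgebra into
another by finding a finite bimodule between them. This is Popa's intertwining
technique \cite{Po}, and Theorem~\ref{th:intro-main} is analogous to uniqueness
theorems for Cartan subalgebras such as \cite{OP}. Our construction of the
bimodule is homological. As in \cite{Re}, commuting elements give a Koszul
complex. We show that its low degree cohomology is supported in high
codimension, where the group has too few invariant subvarieties to produce an
obstruction. The use of stabilizers of primes and induced modules goes back to
the theory of polycyclic group rings \cite{Ro}.

\section{Large subfields are conjugate into the coefficient field}

In this section $k$ is any field, and transcendence degrees are taken over $k$
unless another field is shown. Let $K$ be an extension field of $k$ and let
$\Gamma\cong\ZZ^s$ with $s\ge1$. A \emph{crossed product} is a $\Gamma$-graded
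$k$-algebra
\[
R=K*\Gamma=\bigoplus_{\gamma\in\Gamma}Kt_\gamma
\]
with $R_0=K$ and each $t_\gamma$ a unit. The group $\Gamma$ acts on $K$ by
$\gamma(c)=t_\gamma c\,t_\gamma^{-1}$. If the $t_\gamma$ can be chosen with
$t_\gamma t_{\gamma'}=t_{\gamma+\gamma'}$, as is always possible when $s=1$,
then $R$ is the \emph{skew group ring}. In general $R$ is an iterated skew
Laurent extension of $K$. So it is a noetherian domain, with a division ring of
fractions $D=Q(R)$.

Fix an ordering of the group $\Gamma$. Taking the term of highest degree is
multiplicative on $R\setminus\{0\}$. It therefore extends to a group
homomorphism
\begin{equation}\label{eq:lt}
\lambda\colon D^\times\to\bigcup_{\gamma\in\Gamma} K^\times t_\gamma
\end{equation}
which is the identity on homogeneous elements.

\begin{definition}
The \emph{threshold} of the action is
\[
\mu=\mu(K,\Gamma)=\sup_{0\ne H\subseteq\Gamma}\bigl(\rk H+\trdeg K^H\bigr).
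\]
\end{definition}

We begin with a standard descent lemma.

\begin{lemma}\label{lem:descent}
Let $F\subseteq K$ be the fixed field of a group $H$ of automorphisms, or the
field of constants of a derivation $\delta$. Let $U$ be an $F$-vector space, and
let $H$ or $\delta$ act on the first factor of $K\otimes_FU$. Then every stable
$K$-subspace $I$ of $K\otimes_FU$ is spanned by $I\cap U$.
\end{lemma}

\begin{proof}
After dividing $U$ by $I\cap U$, we may assume $I\cap U=0$. Fix a basis $\{u_i\}$
of $U$. If $I\neq0$, choose a nonzero $x=\sum c_i\otimes u_i\in I$ with the
fewest terms, and scale it so that some $c_i=1$. The elements $\gamma x-x$, or
the element $\delta x$, lie in $I$ and have fewer terms, so they vanish. Then all
$c_i$ lie in $F$, a contradiction.
\end{proof}

Let $L_0=k(a_1,\dots,a_n)$ be purely transcendental over $k$, and put
\[
A=K\otimes_kL_0 .
\]
This is a localization of the polynomial ring $P=K[a_1,\dots,a_n]$, so it is a
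regular noetherian domain of dimension at most $n$. The group $\Gamma$ acts on
$A$ through $K$. We write $\Gamma_\fp$ for the stabilizer of a prime $\fp$ of $A$.

\begin{lemma}\label{lem:height}
If a prime $\fp$ of $A$ is stable under a subgroup $H$ of $\Gamma$, then
$\hgt\fp\le\trdeg K^H$.
\end{lemma}

\begin{proof}
Put $F=K^H$. We may assume that $F$ has a finite transcendence basis
$b_1,\dots,b_m$. The ring $A_0=F\otimes_kL_0$ is noetherian, and
$A=K\otimes_FA_0$. By Lemma~\ref{lem:descent} we have $\fp=\fq A$, where
$\fq=\fp\cap A_0$. Hence $\hgt\fp\le\hgt\fq$ by \cite[Theorem~15.1]{Ma}. Now $A_0$
is integral over $k(b_1,\dots,b_m)\otimes_kL_0$, which is a localization of
$L_0[b_1,\dots,b_m]$. So $\dim A_0\le m$.
\end{proof}

The next lemma converts a bound on stabilizers into vanishing of group homology.
The module need not be finitely generated; its support is the set of primes at
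which its localization is nonzero.

\begin{lemma}\label{lem:homology}
Let $N$ be an $A$-module with a semilinear action of $\Gamma$, and let $j\ge1$.
If $\rk\Gamma_\fp<j$ for every $\fp\in\Supp N$, then $H_i(\Gamma,N)=0$ for all
$i\ge j$.
\end{lemma}

\begin{proof}
We may assume $N\ne0$, and we use descending induction on the least height $h$
of a prime in $\Supp N$. For $x\in N$, a prime of height $h$ containing the
annihilator of $x$ is minimal over it. There are only finitely many such primes,
so localization defines an equivariant map
\[
\pi\colon N\to N'=\bigoplus_{\fp\in\Supp N,\ \hgt\fp=h}N_\fp .
\]
In this sum, each element of $N_\fp$ is killed by a power of $\fp$. Hence
$\Supp N'\subseteq\Supp N$, and $\pi$ becomes an isomorphism at every prime of
height at most $h$. By induction, the kernel and cokernel of $\pi$ have no
homology in degrees $i\geq j$.

The group $\Gamma$ permutes the summands of $N'$. By Shapiro's lemma,
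$H_i(\Gamma,N')$ is a direct sum of groups $H_i(\Gamma_\fp,N_\fp)$. These vanish
for $i\ge j$, since $\Gamma_\fp$ is free abelian of rank less than $j$. The long
exact homology sequences now give the vanishing, first for the image of $\pi$
and then for $N$.
\end{proof}

We now produce a finite bimodule. The field $k$ acts centrally on all bimodules.
Dimensions over $K$ and $D$ are taken on the left.

\begin{proposition}\label{prop:finite}
Suppose that $n>\mu$, and let $V$ be a $(D,L_0)$-bimodule with
$\dim_DV<\infty$. Then there is a $(K,L_0)$-subbimodule $U$ of $V$ such that
$\dim_KU<\infty$ and $DU=V$.
\end{proposition}

\begin{proof}
The dual $V^*=\Hom_D(V,D)$ is an $(L_0,D)$-bimodule, by $(afd)(v)=f(va)d$. Thus
both $V$ and $V^*$ are $A$-modules. On
\[
M=V^*\otimes_KV
\]
consider the commuting operators
$\theta_i(f\otimes v)=a_if\otimes v-f\otimes va_i$, for $1\le i\le n$. Let $C$ be
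their Koszul cochain complex, placed in degrees $0,\dots,n$. It is a complex of
$A$-modules, with $A$ acting through $V^*$.

The Koszul complex of the operators $a_i\otimes1-1\otimes a_i$ on $P\otimes_KV$
is a free resolution of the $P$-module $V$. Tensoring it with $V^*$, and
recalling that $A$ is a localization of $P$, we obtain
\begin{equation}\label{eq:tor}
H^j(C)\cong\Tor^P_{n-j}(V^*,V)\cong\Tor^A_{n-j}(V^*,V).
\end{equation}
The local ring $A_\fp$ has global dimension $\hgt\fp$. Therefore
\begin{equation}\label{eq:support}
\hgt\fp\ge n-j\qquad\text{for all }\fp\in\Supp H^j(C).
\end{equation}

For any left $R$-module $T$, the formula
\[
\gamma(f\otimes v)=ft_\gamma^{-1}\otimes t_\gamma v
\]
gives a well-defined map on $V^*\otimes_KT$. It is unchanged when $t_\gamma$ is
multiplied by an element of $K^\times$, so it defines an action of $\Gamma$. The
group of coinvariants is $V^*\otimes_RT$. When $T=R$, the summands
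$V^*\otimes t_\gamma$ are permuted freely, and so the higher homology vanishes.
Now $D$ is the directed union of the free modules $Rc^{-1}$ for $0\ne c\in R$.
Hence $V$ is a directed union of free $R$-modules, and
\begin{equation}\label{eq:acyclic}
H_i(\Gamma,M)=0\ \text{ for } i>0,\qquad
M_\Gamma=V^*\otimes_RV=V^*\otimes_DV=\End_D(V).
\end{equation}
Here $f\otimes v$ corresponds to the endomorphism $w\mapsto f(w)v$.

The action of $\Gamma$ on $M$ is $A$-semilinear and commutes with the $\theta_i$.
On $\End_D(V)$, the operator $\theta_i$ is the commutator with right
multiplication by $a_i$. So the identity of $V$ lies in $H^0(C_\Gamma)$. We claim
that it lifts to $H^0(C)$.

Tensor $C$ over $\ZZ\Gamma$ with a free resolution of $\ZZ$ of length $s$. By
\eqref{eq:acyclic}, the resulting bounded double complex has a spectral sequence
\[
H_i(\Gamma,H^j(C))\Longrightarrow H^{j-i}(C_\Gamma).
\]
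It shows that the cokernel of $H^0(C)\to H^0(C_\Gamma)$ has a finite filtration
by subquotients of the groups $H_j(\Gamma,H^j(C))$ with $j\ge1$. Let $j\ge1$ and
$\fp\in\Supp H^j(C)$. If $\Gamma_\fp\ne0$, then \eqref{eq:support} and
Lemma~\ref{lem:height} give
\[
n-j\le\hgt\fp\le\trdeg K^{\Gamma_\fp}\le\mu-\rk\Gamma_\fp<n-\rk\Gamma_\fp .
\]
So $\rk\Gamma_\fp<j$, and this also holds if $\Gamma_\fp=0$. By
Lemma~\ref{lem:homology}, $H_j(\Gamma,H^j(C))=0$. This proves the claim.

Let $\sum_l f_l\otimes v_l\in H^0(C)$ lift the identity, with the $f_l$ linearly
independent over $K$, and put $U=\sum_l Kv_l$. For each $i$,
\[
\sum_l f_l\otimes v_la_i=\sum_l a_if_l\otimes v_l\in V^*\otimes_KU,
\]
so $Ua_i\subseteq U$. A nonzero element of $k[a_1,\dots,a_n]$ acts injectively on
the finite dimensional space $U$, and hence bijectively. Thus $UL_0=U$. Finally,
$w=\sum_l f_l(w)v_l$ for all $w\in V$, so $DU=V$.
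\end{proof}

\begin{theorem}\label{th:main}
Let $L$ be an extension field of $k$ with $\trdeg L>\mu$.
\begin{enumerate}
\item\label{th:main1} Every $(D,L)$-bimodule $V$ with $\dim_DV<\infty$ has a
$(K,L)$-subbimodule $W$ such that $D\otimes_KW\to V$ is an isomorphism. The sum
of all $(K,L)$-subbimodules of $V$ which are finite dimensional over $K$ is
$\bigoplus_\gamma t_\gamma W$.
\item\label{th:main2} If $L$ is a subfield of $M_r(D)$, then
$uLu^{-1}\subseteq M_r(K)$ for some $u\in\GL_r(D)$.
\end{enumerate}
\end{theorem}

Here and below, the inequality $\trdeg L>\mu$ includes the assumption that $\mu$
is finite.

\begin{proof}
Choose $L_0=k(a_1,\dots,a_n)\subseteq L$ purely transcendental with $n=\mu+1$.
Let $V_0$ be the sum of all $A$-submodules of $V$ which are finite dimensional
over $K$. It is an $(R,L)$-subbimodule, and $DV_0=V$ by
Proposition~\ref{prop:finite}. It has a primary decomposition
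\[
V_0=\bigoplus_\fm V(\fm),
\]
where $\fm$ runs over the maximal ideals of $A$ with $\dim_KA/\fm<\infty$, and
$V(\fm)$ consists of the elements killed by a power of $\fm$. Each $V(\fm)$ is
stable under $L$, and $t_\gamma V(\fm)=V(\gamma\fm)$.

Such an ideal $\fm$ contracts to a maximal ideal of $P$, so it has height
$n>\mu$. By Lemma~\ref{lem:height}, its stabilizer is trivial. Let $W$ be the sum
of the $V(\fm)$ over a set of orbit representatives. Then
\[
V_0=\bigoplus_\gamma t_\gamma W\cong R\otimes_KW .
\]
Since $D$ is flat over $R$, the map
$D\otimes_KW=D\otimes_RV_0\to D\otimes_RV=V$ is injective, and we know that it is
surjective. In particular $W$ is finite dimensional. Each $t_\gamma W$ is
therefore a finite dimensional $(K,L)$-subbimodule, and every such subbimodule
lies in $V_0$. This proves \eqref{th:main1}.

For \eqref{th:main2}, let $V=D^r$ be the space of row vectors, and let the rows
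of $u$ be a $K$-basis of $W$. Then $u$ is invertible, and $ua\in M_r(K)u$ for all
$a\in L$.
\end{proof}

The proof also shows how far the conjugating element is unique.

\begin{corollary}\label{cor:normalizer}
Let $L\subseteq K$ be a subfield with $\trdeg L>\mu$. If $x\in D^\times$ and
$xLx^{-1}\subseteq K$, then $x\in Kt_\gamma$ for some $\gamma\in\Gamma$.
\end{corollary}

\begin{proof}
Take $V=D$ in the preceding proof. Since $\dim_KW=1$, the nonzero components
$V(\fm)$ are one-dimensional and form a single orbit. Any $A$-submodule of
dimension one over $K$ is therefore one of these components. Both $K$ and $Kx$
are such submodules, so $Kx=t_\gamma K$ for some $\gamma$.
\end{proof}

\begin{proposition}\label{prop:sharp}
If $R$ is the skew group ring and $\mu<\infty$, then $D$ has a subfield of
transcendence degree $\mu$ which is not conjugate into $K$.
\end{proposition}

\begin{proof}
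Let $H\neq0$ attain the threshold. The field $K^H$ and the elements $t_\gamma$,
for $\gamma\in H$, generate a subfield of transcendence degree
$\trdeg K^H+\rk H=\mu$. By \eqref{eq:lt}, the degree of $\lambda(x)$ depends only
on the conjugacy class of $x$. So $t_\gamma$ is not conjugate to an element of
$K$ when $\gamma\neq0$.
\end{proof}

\section{Birational consequences}

Now let $k$ be algebraically closed. All homomorphisms are $k$-linear. Let $X$ be
an integral projective scheme with function field $K$, and let
$(\LL_1)_{\sigma_1},\dots,(\LL_s)_{\sigma_s}$ be an NC-ample collection of
invertible bimodules with compatible commutation relations, as in
\cite[\S2]{Ke2}. The twisted multi-homogeneous coordinate ring is
\[
B=\bigoplus_{m\in\NN^s}H^0(X,\LL^m),\qquad
\LL^m=(\LL_1)_{\sigma_1}^{m_1}\cdots(\LL_s)_{\sigma_s}^{m_s}.
\]

Replacing global sections by rational sections embeds $B$ in an iterated skew
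polynomial ring $R_+=\bigoplus_{m\in\NN^s}Kt_m$. Inverting the $t_m$ gives a
crossed product $R=K*\ZZ^s$, in which the $i$th generator acts on $K$ by
$\sigma_i^*$. By \cite[Proposition~2.5]{Ke2}, for any coherent sheaf $\mathcal F$
the sheaf $\mathcal F\otimes\LL^m$ is globally generated for $m\gg0$. Given
$f,g\in R_+$, apply this to a nonzero ideal sheaf which clears the poles of their
homogeneous components. We obtain a nonzero homogeneous $c\in B$ with
$fc,gc\in B$. Thus $B$ is a right order in $Q(R)$, that is,
\[
Q(B)=Q(K*\ZZ^s).
\]
So it suffices to treat crossed products. This also allows the $\sigma_i$ to be
arbitrary commuting birational maps.

\begin{hypothesis}[Large orbits]\label{hyp:large}
The field $K$ is finitely generated over $k$, and
\[
\trdeg(K/K^H)>\rk H\qquad\text{for every nonzero subgroup } H\subseteq\Gamma .
\]
The inequalities are equivalent to $\mu(K,\Gamma)<\trdeg K$.
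\end{hypothesis}

Note that such an action is faithful. When $\Gamma=\ZZ$ is generated by $\sigma$,
the field $K^{\sigma^m}$ is finite over $K^\sigma$ for $m\ne0$. So the hypothesis
says that $\trdeg(K/K^\sigma)\ge2$. It holds, for example, if $\dim X\ge2$ and
$\sigma$ has a dense orbit. For $s>1$, it holds for translations by $s$
independent points of a simple abelian variety of dimension greater than $s$. We
will see in Proposition~\ref{prop:product} that it passes to tensor products.

Let $R'=K'*\Gamma'$ be a second crossed product, with homogeneous units
$t'_\gamma$ and ring of fractions $D'$. Call a homomorphism $\varphi\colon D'\to D$
\emph{graded} if there is a group homomorphism $\alpha\colon\Gamma'\to\Gamma$ with
$\varphi(K't'_\gamma)\subseteq Kt_{\alpha(\gamma)}$ for all $\gamma\in\Gamma'$. In
that case $\varphi\circ\gamma=\alpha(\gamma)\circ\varphi$ on $K'$.

\begin{lemma}\label{lem:onto}
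If $\varphi$ is a graded isomorphism and $\alpha$ is injective, then
$\varphi(K')=K$ and $\alpha$ is bijective. Hence $\varphi(R')=R$.
\end{lemma}

\begin{proof}
Since $\alpha$ is injective, the leading term of a nonzero element of
$\varphi(R')$ lies in the group $G=\bigcup_\gamma\varphi(K'^\times t'_\gamma)$.
Every element of $D^\times$ is a quotient of two such elements. So
$\lambda(D^\times)\subseteq G$, and $G$ contains every nonzero homogeneous element
of $R$.
\end{proof}

\begin{theorem}\label{th:iso}
Let $R=K*\Gamma$ satisfy Hypothesis~\ref{hyp:large}, and let
$\varphi\colon D'\to D$ be a homomorphism.
\begin{enumerate}
\item\label{th:iso1} If $\trdeg K'>\mu(K,\Gamma)$, then $\varphi$ becomes graded
after composition with an inner automorphism of $D$.
\item\label{th:iso2} Suppose that $\varphi$ is an isomorphism, and that either
$\trdeg K'\ge\trdeg K$ or $R'$ also satisfies Hypothesis~\ref{hyp:large}. Then,
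after composition with an inner automorphism, $\varphi$ is graded and induces
isomorphisms $K'\to K$, $\Gamma'\to\Gamma$ and $R'\to R$.
\end{enumerate}
\end{theorem}

\begin{proof}
\eqref{th:iso1} By Theorem~\ref{th:main}, we may assume $\varphi(K')\subseteq K$.
Each $\varphi(t'_\gamma)$ normalizes $\varphi(K')$, so it is homogeneous by
Corollary~\ref{cor:normalizer}. Its degree is an additive function of $\gamma$.

\eqref{th:iso2} If both rings satisfy the hypothesis, we may exchange them, since
the conclusion is symmetric. So assume $\trdeg K'\ge\trdeg K$. By \eqref{th:iso1},
we may take $\varphi$ to be graded. If $\alpha(\gamma)=0$ for some $\gamma\ne0$,
then $\varphi(t'_\gamma)$ is an element of $K$ which is transcendental over
$\varphi(K')$. This is impossible, so Lemma~\ref{lem:onto} applies.
\end{proof}

Conversely, an isomorphism of crossed products extends to their rings of
fractions. So for actions with large orbits, the division ring is classified by
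the birational conjugacy class of the group $\Gamma$, together with the class of
the crossed product in $H^2(\Gamma,K^\times)$.

\begin{corollary}\label{cor:out}
Let $R$ satisfy Hypothesis~\ref{hyp:large}, and let $N(\Gamma)$ be the normalizer
of $\Gamma$ in $\Aut_k(K)$. There is an exact sequence
\[
1\to H^1(\Gamma,K^\times)\to\Out_k(D)\to N(\Gamma)/\Gamma .
\]
The last map is surjective if $R$ is the skew group ring.
\end{corollary}

\begin{proof}
Let $G$ be the group of automorphisms of $R$ which permute its homogeneous
components. It maps onto $\Out_k(D)$ by Theorem~\ref{th:iso}. By
Corollary~\ref{cor:normalizer}, the kernel consists of the conjugations by
homogeneous elements.

Restriction to $K$ gives a map $G\to N(\Gamma)$. As $\Gamma$ acts faithfully, its
kernel consists of the automorphisms $t_\gamma\mapsto c_\gamma t_\gamma$, where
$(c_\gamma)$ is a $1$-cocycle with values in $K^\times$. The conjugations by
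homogeneous elements restrict to the elements of $\Gamma$. Those which are trivial
on $K$ are the conjugations by $K^\times$, and they correspond to the
coboundaries. This gives the sequence. For the skew group ring, an element
$\nu\in N(\Gamma)$ extends to $R$ by $t_\gamma\mapsto t_{\nu\gamma\nu^{-1}}$.
\end{proof}

The bimodule form of Theorem~\ref{th:main} controls finite extensions as well.

\begin{corollary}
Let $R$ satisfy Hypothesis~\ref{hyp:large}, and let $S\supseteq D$ be a
$k$-algebra with $\dim_DS=r<\infty$. Then
$S_0=\{x\in S:\dim_KKxK<\infty\}$ is a subring of $S$. It is a free left
$R$-module of rank $r$, and $S=D\otimes_RS_0$.
\end{corollary}

\begin{proof}
Sums and products of $(K,K)$-subbimodules of finite left dimension again have
finite left dimension, so $S_0$ is a subring. Now apply
Theorem~\ref{th:main}\eqref{th:main1} with $V=S$ and $L=K$.
\end{proof}

Finally we consider tensor products, which were a main example in \cite{Ch,Ke2}.
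The ring $B(X_1,\LL_1,\sigma_1)\otimes_kB(X_2,\LL_2,\sigma_2)$ is a twisted
multi-homogeneous coordinate ring of $X_1\times X_2$ for the product action. We
need one more consequence of descent.

\begin{lemma}\label{lem:disjoint}
Let a group $H$ act on a field $K$, and let $E$ be a stable subfield. Then
$\trdeg(EK^H/K^H)=\trdeg(E/E^H)$.
\end{lemma}

\begin{proof}
The kernel of $E\otimes_{E^H}K^H\to K$ is a stable $E$-subspace which meets $K^H$
trivially. It is zero by Lemma~\ref{lem:descent}. So $E$ and $K^H$ are linearly
disjoint over $E^H$.
\end{proof}

\begin{proposition}\label{prop:product}
If $\Gamma_i$ acts on $K_i=k(X_i)$ with large orbits for $i=1,2$, then
$\Gamma_1\times\Gamma_2$ acts on $K=k(X_1\times X_2)$ with large orbits.
\end{proposition}

\begin{proof}
Let $H$ be a nonzero subgroup, let $H_1$ be its image in $\Gamma_1$, and let
$H_2=H\cap\Gamma_2$. We have $K^H\subseteq K_1K^H\subseteq K^{H_2}\subseteq K$.
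Two applications of Lemma~\ref{lem:disjoint} give
\[
\trdeg(K/K^H)\ge\trdeg(K_1/K_1^{H_1})+\trdeg(K_2/K_2^{H_2}).
\]
At least one $H_i$ is nonzero, so the right side exceeds $\rk H_1+\rk H_2=\rk H$.
\end{proof}

Thus, among tensor products of twisted homogeneous coordinate rings with large
orbits, the ring of fractions determines the number of factors and the birational
class of the product action.

\section{One automorphism or one derivation}

When $s=1$ we can take the fixed field as the base field, and then the threshold
is always $1$. This gives statements with no hypothesis on the coefficient field.
We write $K(t;\sigma)$ and $K(\partial;\delta)$ for the rings of fractions of the
skew polynomial rings with $tc=\sigma(c)t$ and $\partial c=c\partial+\delta(c)$.

\begin{theorem}\label{th:BC}
Let $K$ be any field. Let $D=K(t;\sigma)$ for an automorphism $\sigma$ with fixed
field $F$, or let $D=K(\partial;\delta)$ for a derivation $\delta$ with field of
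constants $F$. If $a_1,a_2\in D$ commute, then either they are algebraically
dependent over $F$, or there is $u\in D^\times$ with
$ua_1u^{-1},ua_2u^{-1}\in K$.
\end{theorem}

\begin{proof}
The field $F$ is central in $D$, and we take it as the base field. Suppose that
$L_0=F(a_1,a_2)$ has transcendence degree $2$. For an automorphism, each
$K^{\sigma^m}$ with $m\neq0$ is algebraic over $F$. So $\mu=1$, and
Theorem~\ref{th:main} applies.

For a derivation, put $R=K[\partial;\delta]$ and $V=D$. Form $A$, $M$ and $C$ as
in the proof of Proposition~\ref{prop:finite}, with $n=2$. For a left $R$-module
$T$, the formula
\[
\nabla(f\otimes v)=f\otimes\partial v-f\partial\otimes v
\]
defines an operator on $V^*\otimes_KT$ with cokernel $V^*\otimes_RT$. It is
injective for $T=R$, as one sees from the highest power of $\partial$. So it is
injective for the directed union $T=D$. On $M$ it commutes with the $\theta_i$,
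and $\nabla(bm)=b\nabla(m)+\delta(b)m$ for $b\in A$, where $\delta$ acts on the
first factor of $A=K\otimes_FL_0$. We obtain an exact sequence
\[
H^0(C)\to H^0(C/\nabla C)\to H^1(C)\xrightarrow{\ \nabla\ }H^1(C).
\]
Suppose that $z\in H^1(C)$ and $\nabla z=0$. Then the annihilator of $z$ in $A$ is
stable under $\delta$. It is nonzero, because $H^1(C)\cong\Tor_1^A(V^*,V)$ by
\eqref{eq:tor}, and this is a torsion module over the domain $A$. By
Lemma~\ref{lem:descent}, the annihilator contains a nonzero element of the field
$L_0$. So $z=0$. Hence the identity of $V$ lifts to $H^0(C)$. As before, we get a
nonzero $(K,L_0)$-subbimodule $U\subseteq D$ with $\dim_KU<\infty$.

Let $\ord\colon D^\times\to\ZZ$ be the order in $\partial$. Elements of distinct
orders are linearly independent over $K$, so only finitely many orders occur in
$U$. Since $UL_0=U$, every element of $L_0^\times$ has order zero. Let $u$ be a
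nonzero element of $U$ of least order. Any other element of $U$ of that order lies
in $Ku$, since subtracting a suitable multiple of $u$ cancels its leading term.
Thus $uL_0\subseteq Ku$.
\end{proof}

In particular, commuting fractional operators are algebraically dependent over
$F$ whenever one of them has nonzero order.

We can now find all embeddings of a skew function field with large orbits into
another skew function field.

\begin{theorem}\label{th:embed}
Let $\sigma$ and $\sigma'$ be $k$-automorphisms of fields $K$ and $K'$, and
suppose that $\trdeg(K'/K'^{\sigma'})\ge2$. After composition with an inner
automorphism, every homomorphism $\varphi\colon K'(t';\sigma')\to K(t;\sigma)$
satisfies
\[
\varphi(K')\subseteq K,\qquad\varphi(t')=ct^m,\qquad
\varphi\circ\sigma'=\sigma^m\circ\varphi\ \text{ on }K',
\]
for some $c\in K^\times$ and $m\ne0$. If $\varphi$ is an isomorphism, then
$\varphi(K')=K$ and $m=\pm1$.
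\end{theorem}

\begin{proof}
Let $F=K^\sigma$, and let $L$ be the subfield generated by $\varphi(K')$ and the
central field $F$. Conjugation by $\varphi(t')$ is an automorphism $\rho$ of $L$
which fixes $F$ and induces $\sigma'$ on $\varphi(K')$. By
Lemma~\ref{lem:disjoint},
\[
\trdeg(L/F)\ge\trdeg(L/L^\rho)\ge\trdeg(K'/K'^{\sigma'})\ge2 .
\]
Over the base field $F$ we have $\mu=1$. So by Theorem~\ref{th:main} we may assume
$L\subseteq K$, and then $\varphi(t')=ct^m$ by Corollary~\ref{cor:normalizer}.
Conjugation by $ct^m$ acts on $K$ as $\sigma^m$. This gives the third formula, and
it shows that $m\ne0$. The last assertion is Lemma~\ref{lem:onto}.
\end{proof}

Conversely, an embedding $K'\to K$ which carries $\sigma'$ to $\sigma^m$, with
$m\ne0$, extends to the skew function fields by $t'\mapsto ct^m$ for any
$c\in K^\times$. So we have the following classification.

\begin{corollary}\label{cor:classification}
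Let $B=B(X,\LL,\sigma)$ and $B'=B(X',\LL',\sigma')$ be twisted homogeneous
coordinate rings of projective varieties, and suppose that
$\trdeg k(X)^\sigma\le\dim X-2$. Then $Q(B)\cong Q(B')$ if and only if $\sigma'$
is birationally conjugate to $\sigma$ or to $\sigma^{-1}$.\qed
\end{corollary}

The hypothesis on $\sigma$ cannot be dropped, even when $X$ is a surface and
$\sigma$ has infinite order.

\begin{example}
Let $k=\CC$, let $\zeta$ be a primitive fifth root of unity, and let
$q\in\CC^\times$ have infinite order. For $j=1,2$ define $\sigma_j$ on $K=k(x,y)$
by $\sigma_j(x)=\zeta^jx$ and $\sigma_j(y)=qy$. Then $K(t;\sigma_j)$ is the ring
of fractions of $B(\PP^2,\OO(1),\sigma_j)$, and $K^{\sigma_j}=k(x^5)$.

In $K(t;\sigma_1)$ put $y'=y^3t^5$ and $t'=yt^2$. These satisfy
\[
y'x=xy',\qquad t'x=\zeta^2xt',\qquad t'y'=qy't'.
\]
The vectors $(3,5)$ and $(1,2)$ form a basis of $\ZZ^2$. So, up to scalars, the
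Laurent monomials in $x,y',t'$ are exactly the Laurent monomials in $x,y,t$. It
follows that $K(t;\sigma_1)\cong K(t;\sigma_2)$.

However, $\sigma_1$ is not birationally conjugate to $\sigma_2^{\pm1}$. A
conjugacy would preserve $k(x)$, which is the fixed field of each $\sigma_j^5$. It
would then conjugate $x\mapsto\zeta x$ to $x\mapsto\zeta^{\pm2}x$ in $\PGL_2(k)$,
which is impossible.
\end{example}

\end{document}
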